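\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\def\T{\mathbb T}
\def\X{\mathbb X}
\def\Y{\mathbb Y}
\def\W{\mathbb W}
\def\V{\mathbb V}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\eps{\varepsilon}
\def\dv{\operatorname{div}}

\title{On the Cauchy problem for almost axisymmetric flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Craig's equations for almost axisymmetric flows in the free boundary domain proposed by Cullen and Sedjro. The existence theory has been confined to axisymmetric flows, for lack of control on the azimuthal regularity of the pressure. We recast the three dimensional equations as a conservation law in the azimuth, whose flux comes from a Monge--Amp\`ere problem. We construct classical solutions in the physical variables for stable analytic data. We do the same for data with finitely many derivatives, under a spectral condition which we verify for explicit cyclones and anticyclones. We also exhibit stable vortices near which there need not be a solution as regular as the data, and the azimuthal pressure gradient admits no a priori bound.
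\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the initial value problem for almost axisymmetric flows. The model goes back to Eliassen \cite{Eliassen}, who described a tropical cyclone as a circular vortex in gradient and hydrostatic balance. Craig \cite{Craig} extended it to vortices that depend on the azimuth. For axisymmetric flows, Cullen and Sedjro \cite{CS} turned the discrete construction of Shutts {\em et al.} \cite{Shutts} into an existence theory in dual variables, with a free boundary between the vortex and an ambient fluid at rest; see also \cite{Sedjro19}. We work in their domain, given in cylindrical coordinates by
\[
\{(\lambda,r,z):\ \lambda\in\T=\mathbb R/2\pi\mathbb Z,\quad 0\le z\le H,\quad r_0\le r\le\zeta(t,\lambda,z)\}.
\]
Write $D=\partial_t+\frac ur\partial_\lambda+v\partial_r+w\partial_z$. The velocity $(u,v,w)$, the temperature $\theta$ and the pressure $\varphi$ satisfy
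\begin{equation}\label{craig}
\begin{cases}
Du+\frac{uv}{r}+2\Omega v+\frac1r\partial_\lambda\varphi=\frac1rF,\qquad D\theta=S,\\[2pt]
\frac{u^2}{r}+2\Omega u=\partial_r\varphi,\qquad \partial_z\varphi=\frac g{\theta_0}\theta,\\[2pt]
\frac1r\partial_\lambda u+\frac1r\partial_r(rv)+\partial_zw=0 .
\end{cases}
\end{equation}
Here $\Omega,g,\theta_0,r_0,H$ are positive constants and $F,S$ are given. The boundary conditions are
\begin{equation}\label{bc}
\begin{cases}
v=0\ \text{ on }\{r=r_0\},\qquad w=0\ \text{ on }\{z=0\}\cup\{z=H\},\\
\partial_t\zeta+\frac ur\partial_\lambda\zeta+w\partial_z\zeta=v,\qquad \varphi=0\qquad\text{on }\{r=\zeta\}.
\end{cases}
\end{equation}
The last condition is the one satisfied by the variational solutions of \cite{CS}.

This three dimensional system motivated \cite{CS} and the thesis \cite{Sedjro}. It was left open there because no way was found to control the regularity of $\varphi$ in $\lambda$. As far as we know, no existence theorem for data depending on $\lambda$ has been obtained since. We prove such theorems here. We also show that the stability principle of \cite{CS} cannot by itself supply the missing regularity.

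\subsection{The Almost Axisymmetric Model}
Set
\[
y=\frac{r^2}2,\quad x=(y,z),\quad M=ru+\Omega r^2,\quad Z=\frac g{\theta_0}\theta,\quad \omega=\frac ur=\frac M{2y}-\Omega,\quad \beta=\frac M{2y^2}.
\]
The second line of \eqref{craig} becomes
\begin{equation}\label{balance}
\nabla_x\varphi=\Big(\frac{M^2}{4y^2}-\Omega^2,\ Z\Big)=-\nabla_x\cC,\qquad \cC(x,M,Z):=\frac{M^2}{4y}-\Omega M+\Omega^2y-Zz,
\end{equation}
where $\cC$ is differentiated at fixed $M,Z$. We call a cross-section of the flow {\em stable} if the symmetric matrix $Q$ below and the pressure satisfy
\begin{equation}\label{stable}
Q:=\begin{pmatrix}\beta M_y&\beta M_z\\ Z_y&Z_z\end{pmatrix}>0,\qquad\qquad \varphi_y<0\ \text{ on the free boundary}.
\end{equation}
The first inequality says that $\varphi+\Omega^2r^2/2$ has a positive Hessian in the variables $(-1/2r^2,z)$. This is the stability principle of \cite{CS} in strict form. The second is the strict form of the minimality condition that selects their free boundary.

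\subsection{Conservation law corresponding to the 3D Almost Axisymmetric Flows}
We keep $\lambda$ as an Eulerian variable and describe each cross-section by labels $q$ that move with the fluid. The Bernoulli function $\Phi=\varphi+\cC$ satisfies, on each cross-section,
\begin{equation}\label{dPhi}
d\Phi=\omega\,dM-z\,dZ .
\end{equation}
Let $\sigma=\det\partial(y,z)/\partial(M,Z)$ be the reciprocal of the potential vorticity. Suppose that $F=S=0$ and that $Z$ and $\sigma$ initially depend on $q$ alone. These are the data obtained from an axisymmetric vortex by displacements that conserve temperature and potential vorticity. The whole system then reduces to
\begin{equation}\label{law}
\partial_tM+\partial_\lambda\Phi[M]=0 .
\end{equation}
The flux $\Phi[M]$ is found by solving the Monge--Amp\`ere problem of \cite{CS} on each cross-section. Its derivative is an operator $\cA=\omega+\cK$, with $\cK$ compact, whose spectrum consists of the angular speeds of azimuthal waves. The operator $\cA$ is symmetric for an indefinite form $[\cdot,\cdot]$. We call a cross-section {\em Krein stable} if $[p(\cA)\,\cdot,\cdot]$ is coercive for some real polynomial $p$.

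\subsection{Challenges and Plan of the paper}
Our results concern stable cross-sections with a condition on the corners, stated in section \ref{sec:not}.
\begin{enumerate}
\item For data analytic in $\lambda$, the forced problem \eqref{craig}--\eqref{bc} has a unique local analytic solution, which is classical in the physical variables (Theorem \ref{thm:analytic}).
\item If the initial cross-sections are Krein stable, then \eqref{law} is locally well posed for data with $k\ge9$ derivatives in $\lambda$, and no regularity is lost (Theorem \ref{thm:sobolev}).
\item Near a vortex for which $\cA$ has a non-real eigenvalue, this fails for every $k$. Some data have no solution of the same regularity. Moreover, $\partial_\lambda\varphi$ can become arbitrarily large in arbitrarily short time, starting from arbitrarily small perturbations (Theorem \ref{thm:ill}).
\item Both situations occur among explicit stable vortices (Theorem \ref{thm:examples}).
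\end{enumerate}
The solutions are local in time. The hypotheses in (2) and (3) do not exhaust all stable vortices, and (2) is proved only for the unforced data described above.

The closest earlier results concern the two dimensional hydrostatic Euler equations. These are well posed under Rayleigh's condition \cite{Brenier,Grenier,MW} and ill posed near certain shear flows \cite{Renardy,HKN}; see \cite{BCE} for stratified fluids. From that theory we borrow the mixed Eulerian--Lagrangian variables of \cite{Zakharov,Brenier}, and our proof of (3) follows ideas of \cite{Metivier,HKN}. Rayleigh's weight cannot be used here, because the wall and the free boundary always contribute opposite signs to $[\cdot,\cdot]$. For $p$ of degree one, our condition is of the type used by Arnold \cite{Arnold}. Polynomials of higher degree come from the theory of definitizable operators \cite{Langer}, and they allow us to treat cyclones. A second difficulty is that the flux is defined by a fully nonlinear free boundary problem in a domain with corners, and we need it to be smooth without any loss of derivatives.

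Section \ref{sec:not} collects the definitions and section \ref{sec:der} derives the equations in label variables. We construct the flux in section \ref{sec:MA} and give the examples in section \ref{sec:stab}. The evolution is treated in section \ref{sec:evo}.

\section{Notation and Definitions}\label{sec:not}
\begin{itemize}
\item We fix $0<\alpha<1/2$ and write $\partial=\partial_\lambda$. Labels are points $q=(a,b)$ of $\cD=[0,1]^2$. We set $\nabla=\nabla_q$ and $\{f,h\}=f_ah_b-f_bh_a$. The measure $\mathfrak m$ is area on $\cD$ plus length on $\partial\cD$, and $\cH=L^2(\mathfrak m)$.

\item A {\em section} is a triple $(M,Z,x)$ of maps of class $C^{1,\alpha}(\cD)$, with $M>0$ and the following two properties. First, $x$ is a diffeomorphism with Jacobian $J=\{y,z\}>0$ onto
\[
\Gamma=\{0\le z\le H,\ y_0\le y\le\eta(z)\},\qquad y_0=r_0^2/2<\eta .
\]
It takes the sides $a=0$, $b=0$, $b=1$, $a=1$ to the wall, the floor, the lid and the free boundary $\Sigma=\{y=\eta\}$. Second, \eqref{balance} holds for a function $\varphi$ vanishing on $\Sigma$. We identify functions on $\cD$ and on $\Gamma$ through $x$.

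\item A corner on the wall is {\em flat} if $Z_a=0$ there. A corner on $\Sigma$ is flat if $Z_a=Z=0$ there. The set of flat corners is denoted by $E$. It follows from \eqref{balance} and \eqref{stable} that
\begin{equation}\label{flat}
Q_{12}=y_b=M_b=0\quad\text{on }E .
\end{equation}
Thus a flat corner is a right angle for the metric $Q$.

\item A section is {\em admissible} if it is stable and the angle $\vartheta$ of every other corner, in the metric $Q$, satisfies $(2+\alpha)\vartheta<\pi$. Any acute angle does so once $\alpha$ is decreased. A {\em loop} is a continuous map from $\T$ into $C^{1,\alpha}(\cD)$ whose values are admissible sections, with the same set $E$ and the same values of $Z$ on $E$.

\item We set $\X=\{M\in C^{1,\alpha}(\cD):M_b=0\text{ on }E\}$ and
\[
\W=\X\times\{Z\in C^{1,\alpha}(\cD):Z=Z_a=0\text{ on }E\}\times C^\alpha(\cD).
\]
Complexified spaces are denoted by the same letters.

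\item When $\sigma=J/\{M,Z\}$ is of class $C^1$, we define a signed measure $\nu$ by $\int\chi\,d\nu=\int_\cD\sigma\{\chi,Z\}\,dq$. That is,
\[
\nu=\sigma\,dZ|_{\partial\cD}-\{\sigma,Z\}\,dq ,
\]
with $\partial\cD$ oriented counterclockwise. It depends only on $Z$ and $\sigma$, and $|\nu|\le C\mathfrak m$. We put $[V,V']=\int VV'\,d\nu$ and $\|V\|_\nu^2=\int|V|^2d|\nu|$.

\item On an admissible section, the form
\[
\mathfrak a(\psi,\chi)=\int_\Gamma Q^{-1}\nabla_x\psi\cdot\nabla_x\chi\,dx+\int_\Sigma\frac{\psi\chi}{|\nabla_x\varphi|}\,d\ell
\]
is coercive on $H^1(\cD)$. We define $\cK V\in H^1(\cD)$ and $\cA V$ by
\[
\mathfrak a(\cK V,\chi)=[V,\chi]\quad\text{for all }\chi\in H^1(\cD),\qquad \cA V=\omega V+\cK V .
\]
Then $\|\cK V\|_{H^1}\le C\|V\|_\nu$, so $\cK$ is compact on $\cH$ and on $L^2(|\nu|)$. Since $[\cK V,V']=\mathfrak a(\cK V,\cK V')$, both $\cK$ and $\cA$ are symmetric for $[\cdot,\cdot]$, and $[\cK V,V]\ge0$ for real $V$.

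\item An admissible section is {\em Krein stable} if there are a real polynomial $p$ and $\kappa>0$ such that $[p(\cA)V,V]\ge\kappa\|V\|_\nu^2$ for all real $V$.

\item For $k\ge9$, $\Y^k$ is the space of maps $M:\T\to\X$ with finite norm
\[
\|M\|_k=\sum_{i\le k}\|\partial^iM\|_{L^2(\T;L^2(|\nu|))}+\sum_{i\le k-1}\|\partial^iM\|_{L^2(\T;\cH)}+\sum_{i\le k-4}\|\partial^i\nabla M\|_{C^\alpha(\T\times\cD)} .
\]
This norm controls $\sup_\lambda\|\partial^iM\|_\X$ for $i\le k-4$. The space contains $H^k(\T;\X)$.
\end{itemize}

\section{Derivation of the conservation law}\label{sec:der}
In what follows, derivatives in $t$ and $\lambda$ are taken at fixed labels unless they are marked $|_x$.

\begin{prop}\label{prop:der}
Let $(t,\lambda)\mapsto(M,Z,x)$ be a $C^1$ map into $C^{1,\alpha}(\cD)$ whose values are stable sections. Set
\[
u=r\omega,\qquad (rv,w)=x_t+\omega x_\lambda,\qquad \theta=\theta_0Z/g,\qquad \zeta=\sqrt{2\eta}.
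\]
Together with $\varphi$, these form a classical solution of \eqref{craig}--\eqref{bc} if and only if
\begin{equation}\label{system}
M_t+\Phi_\lambda+zZ_\lambda=F,\qquad Z_t+\omega Z_\lambda=\frac g{\theta_0}S,\qquad J_t+(\omega J)_\lambda=0 .
\end{equation}
If $F=S=0$ and $Z,\sigma$ are initially independent of $\lambda$, then \eqref{system} holds if and only if $Z,\sigma$ are independent of $(t,\lambda)$ and $M_t+\Phi_\lambda=0$.
\end{prop}

\begin{proof}
By the definition of the velocity, the labels are conserved and $D=\partial_t+\omega\partial_\lambda$. Each piece of the boundary is therefore material, which gives \eqref{bc}. The second line of \eqref{craig} is \eqref{balance}. The first equation of \eqref{craig} reads $DM+\partial_\lambda\varphi|_x=F$. Differentiating $\Phi=\varphi+\cC$ and using \eqref{balance}, we get
\begin{equation}\label{pi}
\partial_\lambda\varphi|_x=\Phi_\lambda-\omega M_\lambda+zZ_\lambda .
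\end{equation}
This gives the first equation of \eqref{system}, and the second is $D\theta=S$. The divergence in \eqref{craig} equals
\[
\partial_\lambda\omega|_x+\dv_x(x_t+\omega x_\lambda)=\big(J_t+(\omega J)_\lambda\big)/J ,
\]
which gives the third.

In the unforced case, the second equation forces $Z=Z(q)$. By \eqref{dPhi}, $\{\Phi,Z\}=\omega\{M,Z\}$. Hence $M_t+\Phi_\lambda=0$ implies $\{M,Z\}_t+(\omega\{M,Z\})_\lambda=0$, and the third equation becomes $\sigma_t+\omega\sigma_\lambda=0$.
\end{proof}

Conversely, a sufficiently regular stable solution of \eqref{craig}--\eqref{bc} takes this form for a short time: it is enough to let the flow carry the initial labels. From now on, a {\em solution} is a family of sections as in Proposition \ref{prop:der} which satisfies \eqref{system}.

\section{Linearization and Monge-Ampere Problem}\label{sec:MA}
In this section, we recover $x$ and $\Phi$ from $W=(M,Z,J)$. We fix an admissible section $(M^0,Z^0,x^0)$, with corresponding triple $W^0$, and set
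\[
\V=\{\xi\in C^{1,\alpha}(\cD)^2:\ \xi_1=0\text{ on }\{a=0\},\ \ \xi_2=0\text{ on }\{b=0,1\},\ \ \partial_b\xi_1=0\text{ on }E\}.
\]
Given $W\in W^0+\W$, we look for $x\in x^0+\V$ such that
\begin{equation}\label{MA}
\begin{cases}
\cG_1:=\{y,z\}-J=0,\qquad \cG_2:=\beta\{y,M\}+\{z,Z\}=0&\text{in }\cD,\\[2pt]
\cG_3:=\big(\frac{M^2}{4y^2}-\Omega^2\big)y_b+Zz_b=0&\text{on }\{a=1\}.
\end{cases}
\end{equation}
The second equation says that $\omega\,dM-z\,dZ$ is closed. The third says that one of its primitives, which we call $\Phi$, equals $\cC$ on $\{a=1\}$. Then $\varphi=\Phi-\cC$ satisfies \eqref{balance} and vanishes on $\Sigma$. In the variables $(M^2,Z)$, this is the Monge--Amp\`ere problem of \cite{CS}, with dual density $\sigma/2M$.

The section is devoted to the following theorem.

\begin{thm}\label{thm:MA}
There are $\rho,\rho'>0$ with the following properties.
\begin{enumerate}
\item[(i)] For complex $W$ with $\|W-W^0\|_\W\le\rho$, problem \eqref{MA} has exactly one solution with $\|x-x^0\|_{C^{1,\alpha}}\le\rho'$. The maps $W\mapsto x,\Phi\in C^{1,\alpha}(\cD)$ are holomorphic and bounded with all their derivatives. For real $W$, $(M,Z,x)$ is an admissible section.
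\item[(ii)] Fix $Z=Z^0$ and $\sigma=\sigma^0\in C^1(\cD)$. Put $J=\sigma\{M,Z\}$ and regard $x,\Phi$ as functions of $M$. Then, for $V\in\X$,
\begin{equation}\label{first}
\Phi'[M]V=\cA V\in\X,\qquad x'[M]V=Q^{-1}(\beta Ve_1-\nabla_x\cK V),
\end{equation}
and $\cK$ is compact on $\X$.
\item[(iii)] In the setting of (ii), $M\mapsto\cA\in\cL(L^2(|\nu|))$ and $M\mapsto\cK\in\cL(L^2(|\nu|),H^1)$ are smooth with bounded derivatives. If $j\ge1$ and $\|V_2\|_\X,\dots,\|V_j\|_\X\le1$, then
\begin{equation}\label{tame}
\begin{gathered}
\|\Phi^{(j)}(V,V_2,\dots,V_j)\|_\nu\le C_j\|V\|_\nu,\\
\|\Phi^{(j)}(V,V_2,\dots,V_j)\|_\cH+\|x^{(j)}(V,V_2,\dots,V_j)\|_{L^2(\cD)}\le C_j\|V\|_\cH .
\end{gathered}
\end{equation}
\end{enumerate}
\end{thm}

In the next two subsections, everything is evaluated at the fixed section and we drop the superscript.

\subsection{The Sawyer--Eliassen equation in a domain with corners}
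Estimates of the following type are classical \cite{Volkov,Azzam}. We prove the version that we need.

\begin{lemma}\label{lem:SE}
The operator $\cL\phi=Q_{22}\phi_{yy}-2Q_{12}\phi_{yz}+Q_{11}\phi_{zz}+\frac2yQ_{12}\phi_z$ is an isomorphism from $\{\phi\in C^{2,\alpha}(\Gamma):\phi=0\text{ on }\partial\Gamma\}$ onto $\{f\in C^\alpha(\Gamma):f=0\text{ on }E\}$.
\end{lemma}

\begin{proof}
Since $\nabla_x\varphi\in C^{1,\alpha}$ and $\eta'=-Z/\varphi_y$, we have $\eta\in C^{2,\alpha}$. At a flat corner, $\nabla_x\phi$, $\phi_{yy}$, $\phi_{zz}$ and $Q_{12}$ vanish, so $\cL\phi=0$ there.

Given $f$, there is a unique solution $\phi$ of the Dirichlet problem which is continuous on $\Gamma$ and of class $C^{2,\alpha}$ away from the corners \cite[Theorem 6.13 and Lemma 6.18]{GT}. We must prove regularity at a corner. We straighten $\Sigma$ by $(y,z)\mapsto(\eta(z)-y,z)$ if necessary, and then make an affine change of variables. The domain becomes locally a sector of opening $\vartheta$, and $\cL$ has $C^\alpha$ coefficients and principal part $\Delta$ at the vertex. Let $(R,\tau)$ be polar coordinates, with $|\tau|\le\vartheta/2$.

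{\bf Step 1} (Acute corner.) The product $\phi_0$ of two linear forms vanishing on the two sides has $\Delta\phi_0\ne0$. After subtracting a multiple of $\phi_0$, we have $\cL\phi=O(R^\alpha)$. Choose $\gamma$ with $2+\alpha<\gamma<\pi/\vartheta$. The function $\phi_1=R^{2+\alpha}\cos\gamma\tau$ satisfies $\phi_1\ge cR^{2+\alpha}$ and $\cL\phi_1\le-cR^\alpha$ near the vertex. The maximum principle gives $|\phi|\le CR^{2+\alpha}$. Rescaled Schauder estimates on dyadic annular sectors then give $\phi\in C^{2,\alpha}$ up to the vertex.

{\bf Step 2} (Flat corner.) Consider first $\Delta$ on the unit square, with $f\in C^\alpha$ vanishing at the four corners. Let $f_2$ be the linear interpolation, in the first variable, of the values of $f$ on the vertical sides. Then $f_2$ vanishes on the horizontal sides and $f-f_2$ vanishes on the vertical sides. By odd periodic reflection, each part leads to a Dirichlet problem in a strip with $C^\alpha$ data. So the lemma holds for $\Delta$ on the square.

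Now rescale a square of side $\eps$ at the vertex to the unit square. Cut off the difference between the rescaled operator and $\Delta$ near the other three corners. The resulting operator acts between the same two spaces and differs from $\Delta$ by $O(\eps^\alpha)$, so it is an isomorphism for small $\eps$. Apply it to $\chi\phi$, where $\chi$ has small support and equals $1$ near the vertex. The result is in $C^\alpha$ and vanishes at the corners. By the maximum principle, $\chi\phi$ is the $C^{2,\alpha}$ solution.

Thus $\cL$ is a continuous bijection, and the lemma follows.
\end{proof}

\subsection{Invertibility of the linearized problem}
Let $\mathbb F$ be the space of triples $(f_1,f_2,f_3)$ in $C^\alpha(\cD)^2\times C^\alpha(\{a=1\})$ such that $f_2$ and $f_3$ vanish at the flat corners of their domains. By \eqref{flat} and the definitions of $\W$ and $\V$, $\cG=(\cG_1,\cG_2,\cG_3)$ is a holomorphic map into $\mathbb F$ near $(W^0,x^0)$.

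\begin{lemma}\label{lem:iso}
The derivative of $\cG$ with respect to $x$ is an isomorphism from $\V$ onto $\mathbb F$.
\end{lemma}

\begin{proof}
In the variables $(y,z)$, this derivative is
\[
\xi\longmapsto\big(J\dv\xi,\ \ J\cL'\xi,\ \ \partial_b(\nabla_x\varphi\cdot\xi)-Qx_b\cdot\xi\big),
\]
where
\[
\cL'\xi=Q_{12}\partial_y\xi_1-Q_{11}\partial_z\xi_1+Q_{22}\partial_y\xi_2-Q_{12}\partial_z\xi_2-\tfrac2yQ_{12}\xi_1 .
\]
With $\nabla^\perp\phi=(-\phi_z,\phi_y)$, we have $\cL'\nabla^\perp\phi=\cL\phi$. The term $Qx_b\cdot\xi$ vanishes on $E$ and defines a compact map into $\mathbb F$. Let $\mathcal T$ be the operator without this term.

{\bf Step 1.} We show that $\mathcal T$ is an isomorphism. Let $f\in\mathbb F$. The outer normal on $\Sigma$ is $n=-\nabla_x\varphi/|\nabla_x\varphi|$. So $f_3$ prescribes $\nabla_x\varphi\cdot\xi=-|\nabla_x\varphi|\,\xi\cdot n$ on $\Sigma$ up to a constant. The divergence theorem fixes this constant, since $\xi\cdot n=0$ on the rigid sides. Thus $\xi\cdot n$ is a known $C^{1,\alpha}$ function on each side.

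Let $\xi'$ be the gradient of the Newtonian potential of a compactly supported $C^\alpha$ extension of $f_1/J$. The field $\xi'+\nabla^\perp\phi'$ has the required normal components if $\phi'$ takes certain boundary values. These are continuous on $\partial\Gamma$ and $C^{2,\alpha}$ on each closed side. They extend to $C^{2,\alpha}(\Gamma)$, because $\Gamma$ is $C^{2,\alpha}$ diffeomorphic to a square.

At a flat corner of $\Sigma$, \eqref{flat} gives $\partial_b(\nabla_x\varphi\cdot\xi)=\varphi_y\partial_b\xi_1$ whenever $\xi_2=0$ there. Hence $\xi''=\xi'+\nabla^\perp\phi'$ belongs to $\V$. The solutions of $\mathcal T\xi=f$ are now exactly the fields $\xi''+\nabla^\perp\phi$ with
\[
\cL\phi=f_2/J-\cL'\xi''\ \text{ in }\Gamma,\qquad\phi=0\ \text{ on }\partial\Gamma .
\]
The right hand side vanishes on $E$, so Lemma \ref{lem:SE} gives exactly one.

{\bf Step 2.} The full derivative is therefore Fredholm of index zero. Let $\xi$ be in its kernel. The second component says that $\beta\xi_1\,dM+\xi_2\,dZ=Q\xi\cdot dx$ is closed, so $Q\xi=-\nabla_x\psi$ for some $\psi\in C^1$. The third says that $\psi+\nabla_x\varphi\cdot\xi$ is constant on $\Sigma$. We normalize $\psi$ so that this constant is zero. Then
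\[
0=\int_\Gamma\psi\dv\xi\,dx=\int_\Gamma Q\xi\cdot\xi\,dx+\int_\Sigma\frac{\psi^2}{|\nabla_x\varphi|}\,d\ell ,
\]
and $\xi=0$.
\end{proof}

\subsection{Existence and analyticity of the flux}

\begin{proof}[Proof of Theorem \ref{thm:MA}]
(i) The statements about $x$ follow from Lemma \ref{lem:iso}, the holomorphic implicit function theorem and Cauchy's estimates. Those about $\Phi$ follow by integrating \eqref{dPhi}. For real $W$, the map $x$ is $C^1$ close to $x^0$, and the remaining conditions for an admissible section are open.

(ii) On $E$ we have $\Phi_b=-zZ_b$, which does not depend on $M$. So $\Phi'V\in\X$. Put $\xi=x'V$ and $\psi=\Phi'V-\omega V$. We differentiate \eqref{dPhi} and use $d\omega=dM/2y-\beta\,dy$ to get
\begin{equation}\label{dpsi}
d\psi=\beta V\,dy-\beta\xi_1\,dM-\xi_2\,dZ,\qquad\text{that is,}\qquad\nabla_x\psi=\beta Ve_1-Q\xi .
\end{equation}
Differentiating $\Phi=\cC$ on $\Sigma$ and $\{y,z\}=\sigma\{M,Z\}$ in $\cD$ gives
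\[
\psi=|\nabla_x\varphi|\,\xi\cdot n\ \text{ on }\Sigma,\qquad J\dv\xi=\sigma\{V,Z\}.
\]
The vector $\beta Q^{-1}e_1$ is the derivative of $x$ with respect to $M$ at fixed $Z$ along the section. Hence $J\beta Q^{-1}e_1\cdot\nabla_x\chi=\sigma\{\chi,Z\}$, and for smooth $\chi$,
\[
\int_\cD\sigma\chi\{V,Z\}\,dq=\int_\Sigma\chi\,\xi\cdot n\,d\ell-\int_\Gamma\xi\cdot\nabla_x\chi\,dx=\mathfrak a(\psi,\chi)-\int_\cD\sigma V\{\chi,Z\}\,dq .
\]
Thus $\mathfrak a(\psi,\chi)=[V,\chi]$ and $\psi=\cK V$, which proves \eqref{first}. By \eqref{flat}, $\omega_b=0$ on $E$, so $\omega$ and $\cK$ act on $\X$. If $V$ is bounded in $\X$, then $V$ and $\xi$ are precompact in $C^\alpha$. So $\cK$ is compact on $\X$, by \eqref{dpsi}.

(iii) In label variables, the coefficients of $\mathfrak a$ are rational functions of $M,Z,x$ and their first derivatives. So $\mathfrak a$ depends holomorphically on $M\in\X$, and it remains coercive if $\rho$ is small. Since $\nu$ does not depend on $M$, the map $M\mapsto\cK\in\cL(L^2(|\nu|),H^1)$ is holomorphic and bounded. The same is true of $\omega$, $\beta$, $Q^{-1}$ and $(\nabla x)^{-1}$, with values in $C^0(\cD)$. We decrease $\rho$ and differentiate \eqref{first} in the directions $V_2,\dots,V_j$ to obtain \eqref{tame}.
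\end{proof}

\begin{rmk}\label{rmk:loop}
Along a loop, the radii $\rho,\rho'$ can be chosen uniformly, by compactness. The maps $x,\Phi$ attached to nearby values of $\lambda$ agree where both are defined, by uniqueness. We therefore write $x[W],\Phi[W]$ for any $W$ close to $W^0(\lambda)$, without mention of $\lambda$.
\end{rmk}

\section{Some stability results}\label{sec:stab}
An admissible section, taken independent of $(t,\lambda)$, is a steady vortex. We now decide which of our two spectral conditions holds for some of these vortices.

\begin{prop}\label{prop:arnold}
An admissible section is Krein stable if, for some $c\in\mathbb R$, we have $\omega>c$ on the support of $\nu^+$ and $\omega<c$ on the support of $\nu^-$.
\end{prop}

\begin{proof}
We have $[(\cA-c)V,V]\ge\int(\omega-c)V^2\,d\nu\ge\kappa\|V\|_\nu^2$.
\end{proof}

Let $m$ be a smooth function near $[y_0,\eta_0]$, with $m>0$, $m'>0$ and
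\[
G:=\Omega^2-m(\eta_0)^2/4\eta_0^2>0 .
\]
For $N>0$, consider the vortex
\begin{equation}\label{vortex}
M=m(y),\qquad Z=N^2z,\qquad \varphi=\int_{\eta_0}^y\Big(\frac{m(y')^2}{4y'^2}-\Omega^2\Big)dy'+\frac{N^2z^2}2 .
\end{equation}
For small $N$, the equation $\varphi=0$ defines $\eta=\eta_0+O(N^2)$ in $C^1[0,H]$. We use the labels given by $z=Hb$ and $y=y_0+a(\eta(z)-y_0)$. Here $Q=\operatorname{diag}(\beta m',N^2)$ and $\sigma=1/(N^2m')$. Three corners are flat. The upper corner of $\Sigma$ is acute, because $\eta'(H)>0$. So the section is admissible for small $\alpha$.

\begin{thm}\label{thm:examples}
Let $0<\mu<\Omega$.
\begin{enumerate}
\item[(i)] If $m=2\mu y+m_0$ with $-2\mu y_0<m_0<0$, then \eqref{vortex} is Krein stable for every $N>0$.
\item[(ii)] Let $m=2\mu y+m_0$ with $0<m_0<2(\Omega-\mu)\eta_0$. Put $L=\log(\eta_0/y_0)$ and $d=\omega(y_0)-\omega(\eta_0)>0$. If $d^2+\mu Ld\ne GL/2$, then \eqref{vortex} is Krein stable for small $N$.
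\item[(iii)] There are $m$ and $\eta_0$ such that, for small $N$, the operator $\cA$ of \eqref{vortex} has a non-real eigenvalue on $\cH$.
\end{enumerate}
\end{thm}

If $m_0$ is close to $2(\Omega-\mu)\eta_0$, then $G$ is small and (ii) applies. Such a vortex is cyclonic except near its rim.

\begin{proof}
In (i) and (ii), $\sigma$ is constant. The measure $\nu$ equals $H\,db/2\mu$ on $\Sigma$ and its opposite on the wall. In (i), $\varphi_y\le\mu^2-\Omega^2<0$, so $\eta$ is defined for every $N$. Moreover, $\omega=\mu-\Omega+m_0/2y$ is increasing, and Proposition \ref{prop:arnold} applies. We prove (ii) and (iii) in three steps.

{\bf Step 1} (The limit $N\to0$.) The density of $\nu$ with respect to $\mathfrak m$ converges uniformly. Call $\nu_0$ the limit measure. Let $\cK_0V$ be the function $\psi(y)$, independent of $b$, such that
\begin{equation}\label{limit}
\int_{y_0}^{\eta_0}\frac{\psi'\chi'}{\beta m'}\,dy+\frac{\psi(\eta_0)\chi(\eta_0)}G=\frac1H\int V\chi\,d\nu_0\qquad\text{for all }\chi=\chi(y).
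\end{equation}
We claim that $\cA\to\cA_0:=\omega+\cK_0$ in $\cL(\cH)$.

Let $V_N\rightharpoonup V$ weakly in $\cH$ and set $\psi_N=\cK V_N$. We have $\partial_z=H^{-1}\partial_b+O(N^2)\partial_a$ and $Q^{-1}=\operatorname{diag}(1/\beta m',N^{-2})$. Hence $\psi_N$ is bounded in $H^1$ and $N^{-1}\partial_z\psi_N$ is bounded in $L^2$. Any weak limit of $\psi_N$ is thus independent of $b$. For a test function $\chi=\chi(a)$, the term $N^{-2}\int\partial_z\psi_N\,\partial_z\chi$ is $O(N)$. So the limit solves \eqref{limit}, and $\psi_N\to\cK_0V$ strongly in $\cH$. As $\cK_0$ is compact, the claim follows.

{\bf Step 2} (Proof of (ii).) Put $\omega_+=\omega(\eta_0)$ and $G'=G/2\mu$. On $L^2(|\nu|)$, the operator $\cA_0$ multiplies functions of mean zero on $\Sigma$ by $\omega_+$, and functions of mean zero on the wall by $\omega_++d$. If $V$ takes the constant values $V_+$ on $\Sigma$ and $V_-$ on the wall, then \eqref{limit} gives
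\[
\psi(\eta_0)=G'(V_+-V_-),\qquad\psi'=\beta V_- .
\]
Since $\int_{y_0}^{\eta_0}\beta\,dy=\mu L+d$, the operator $\cA_0-\omega_+$ acts on $(V_+,V_-)$ by the matrix
\[
\begin{pmatrix}G'&-G'\\ G'&-G'-\mu L\end{pmatrix}.
\]
Its eigenvalues solve $\tau^2+\mu L\tau=GL/2$. They are real, distinct, and different from $0$ and $d$.

So $L^2(|\nu|)$ is the sum of four eigenspaces of $\cA_0$, with distinct real eigenvalues. They are orthogonal for the nondegenerate form $[\cdot,\cdot]$, which is coercive up to sign on each of them. A polynomial $p$ with the corresponding signs at the four eigenvalues makes $[p(\cA_0)\,\cdot,\cdot]$ coercive. Since $\nu$ does not depend on $N$, Step 1 shows that the same $p$ works for small $N$.

{\bf Step 3} (Proof of (iii).) Let $\operatorname{Im}c>0$, and let $\phi\not\equiv0$ solve
\begin{equation}\label{ray}
\begin{gathered}
(\omega-c)(2y\phi')'=m''\phi,\qquad\phi(y_0)=0,\\
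G\phi=(\omega-c)\big(2y(\omega-c)\phi'-m'\phi\big)\quad\text{at }y=\eta_0 .
\end{gathered}
\end{equation}
Set $\xi=\phi/(\omega-c)$, $V=m'\xi-2y\phi'$ and $\psi=(c-\omega)V$. Using $\omega'=m'/2y-\beta$, we find
\[
V'=m'\xi',\qquad\psi'=\beta(V-m'\xi),\qquad\xi(y_0)=0,\qquad G\xi(\eta_0)=\psi(\eta_0).
\]
The right hand side of \eqref{limit} equals $\int(V\chi)'/m'\,dy$, so these relations give \eqref{limit}. Thus $\cA_0V=cV$, and $V(y_0)\ne0$.

To solve \eqref{ray}, we use a thin ring carrying a shear layer, as in \cite{Renardy}. For $-1\le\tau\le1$, let
\[
y=y_0h,\quad h=1+\delta(1+\tau),\quad\omega=-\frac\Omega2+\delta U(\tau),\quad c=-\frac\Omega2+\delta\hat c,\quad U=\tanh\frac\tau e .
\]
For small $\delta$, the function $m=2y(\omega+\Omega)$ has $m>0$ and $m'>0$, and $G\to3\Omega^2/4$. In the variable $\tau$, \eqref{ray} reads
\[
(U-\hat c)(h\phi')'=(hU''+2\delta U')\phi,\qquad\phi(-1)=0,\qquad G\phi(1)=O(\delta),
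\]
where we normalize $\phi'(-1)=1$. At $\delta=0$, the value $\phi(1)$ is a nonvanishing multiple of
\[
I(\hat c)=\int_{-1}^1\frac{d\tau}{(U-\hat c)^2},\qquad\text{and}\qquad I(i\kappa)=\int_{-1}^1\frac{U^2-\kappa^2}{(U^2+\kappa^2)^2}\,d\tau .
\]
We have $I(i)<0$, and $I(i/2)>0$ if $e$ is small. So $I$ has a zero in the upper half plane. By Hurwitz's theorem, \eqref{ray} has a solution for small $\delta$.

The non-real spectrum of a real multiplication operator plus a compact operator consists of isolated eigenvalues. By Step 1, the eigenvalue of $\cA_0$ therefore persists for small $N$.
\end{proof}

\section{Conservation law for the Almost Axisymmetric Model}\label{sec:evo}
We now solve the evolution problem for two classes of initial data, and then show what goes wrong near the vortices of Theorem \ref{thm:examples}(iii).

\subsection{Existence of a solution for analytic initial data}
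Here $F$ and $S$ are real analytic near the initial domain and $t=0$. If $E$ is not empty, we also assume that $S=\partial_zF=0$ on the floor and the lid.

\begin{thm}\label{thm:analytic}
Let $\lambda\mapsto(M^0,Z^0,x^0)$ be a real analytic loop. On some interval $[0,T]$, system \eqref{system} has a solution with these initial values, analytic in $\lambda$, whose sections are admissible. It is unique among solutions which extend boundedly and holomorphically to a strip in $\lambda$. It defines a classical solution of \eqref{craig}--\eqref{bc}.
\end{thm}

\begin{proof}
By Theorem \ref{thm:MA} and Remark \ref{rmk:loop}, \eqref{system} takes the form
\[
W_t=\mathcal B(W)\partial W+f(t,\lambda,W),
\]
with $\mathcal B$ and $f$ holomorphic and bounded near the loop. The right hand side belongs to $\W$. Indeed, on $E$ we have $M_b=y_b=z_\lambda=Z_\lambda=Z_{a\lambda}=0$, so \eqref{dPhi} gives
\[
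\partial_b(\Phi_\lambda+zZ_\lambda)=z_bZ_\lambda-z_\lambda Z_b=0,\qquad\omega Z_\lambda=\partial_a(\omega Z_\lambda)=0 .
\]
The forcing terms satisfy the same conditions by assumption.

Let $B_\varrho$, for $0<\varrho\le\varrho_0$, be the space of bounded periodic holomorphic maps from $\{|\operatorname{Im}\lambda|<\varrho\}$ to $\W$. We regard the right hand side as a function of $W-W^0$. By Cauchy's estimates, it maps a fixed ball of $B_\varrho$ into $B_{\varrho'}$, with bound and Lipschitz constant $C/(\varrho-\varrho')$, and it is continuous in $t$. Under these hypotheses, the abstract Cauchy--Kovalevskaya theorem \cite{Nishida} gives a unique $C^1$ solution with values in $B_\varrho$ for $t<c(\varrho_0-\varrho)$. It is real for real $\lambda$, by uniqueness. We conclude with Proposition \ref{prop:der}.
\end{proof}

\subsection{Existence of a solution for initial data with finite regularity}
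From now on $F=S=0$, and $Z$ and $\sigma\in C^1(\cD)$ are fixed functions of the labels. The following lemma converts surplus derivatives in $\lambda$ into H\"older regularity.

\begin{lemma}\label{lem:interp}
If $\sup_\lambda\|f\|_{C^{1,\alpha}(\cD)}+\|\partial^3f\|_{L^2(\T\times\cD)}\le A$,then $\|\partial f\|_{C^\alpha(\T\times\cD)}\le CA$.
\end{lemma}

\begin{proof}
The Littlewood--Paley pieces $f_n$ of $f$ in $\lambda$, for $n\ge1$, satisfy
\[
\sup_\lambda\|f_n\|_{C^{1,\alpha}}\le CA,\qquad\sup_\lambda\|f_n\|_{L^2}\le C2^{-5n/2}A .
\]
Put $\kappa=5/(4+2\alpha)>1$. Interpolation on $\cD$ gives
\[
\sup_\lambda\|f_n\|_{C^\alpha}\le C2^{-\kappa n}A,\qquad\|f_n\|_\infty\le C2^{-(1+\alpha)\kappa n}A .
\]
By Bernstein's inequality, $\|\partial f_n\|_{C^\alpha(\T\times\cD)}\le C2^{(1-\kappa)n}A$, which is summable. The low frequencies are immediate.
\end{proof}

\begin{thm}\label{thm:sobolev}
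Let $k\ge9$. Let $\lambda\mapsto(M^0,Z,x^0)$ be a loop of Krein stable sections with $J^0=\sigma\{M^0,Z\}$ and $M^0\in\Y^k$. Then there is $T>0$ such that \eqref{law} has a solution with these initial values and
\[
M\in C^1([0,T]\times\T;\X),\qquad\sup_{t\le T}\|M(t)\|_k<\infty .
\]
Its sections are admissible and Krein stable, and it defines a classical solution of \eqref{craig}--\eqref{bc}. It is unique in the $C^1$ class.

The time $T$ is independent of $k$, and it is uniform for data in a neighborhood of $M^0$ in $\Y^9$. In that neighborhood, $M(t)$ is a Lipschitz function of the data for the norm of $L^2(\T;L^2(|\nu|))$.
\end{thm}

\begin{proof}
Krein stability with a given polynomial is an open condition, by Theorem \ref{thm:MA}(iii). We use a partition of unity in $\lambda$ and decrease $\rho$. This yields polynomials $p_\lambda$, smooth in $\lambda$, such that $\cS=p_\lambda(\cA)$ satisfies
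\begin{equation}\label{coer}
[\cS V,V]\ge\kappa\|V\|_\nu^2\qquad\text{whenever}\qquad\|M-M^0(\lambda)\|_\X\le\rho .
\end{equation}
Both $\cS$ and $\cS\cA$ are symmetric for $[\cdot,\cdot]$. We divide the proof into six steps.

{\bf Step 1} (Approximate solutions.) For $0<\eps<1$, we solve
\begin{equation}\label{visc}
M_t+\partial\Phi[M]=\eps\partial^2M ,
\end{equation}
with data obtained by mollifying $M^0$ in $\lambda$. This is a semilinear heat equation with values in $\X$, and $\Phi$ has bounded derivatives. By Duhamel's formula, it has a solution which is smooth in $\lambda$. The solution persists as long as $\sup_\lambda\|M-M^0\|_\X<\rho$. On that time interval, $\cP$ denotes any increasing function of $\|M(t)\|_k$ that is independent of $\eps$. By \eqref{visc}, $\sup_\lambda\|M_t\|_\X\le\cP$.

{\bf Step 2} (Derivatives of the flux.) For $1\le i\le k+1$, we have $\partial^i\Phi=\cA\,\partial^iM+R_i$. Here $R_i$ is a sum of terms
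\[
\Phi^{(j)}(\partial^{i_1}M,\dots,\partial^{i_j}M),\qquad j\ge2,\quad i_1\ge\dots\ge i_j\ge1,\quad i_1+\dots+i_j=i .
\]
In each term, $i_1\le i-1$ and $i_2\le\lfloor(k+1)/2\rfloor\le k-4$. So all arguments but the first are bounded in $\X$, and \eqref{tame} gives
\begin{equation}\label{rem}
\|R_i\|_{L^2(\T;L^2(|\nu|))}\le\cP\quad(i\le k+1),\qquad\|R_i\|_{L^2(\T;\cH)}\le\cP\quad(i\le k).
\end{equation}
The same expansion for $x$ gives
\[
\|\partial^{k-1}x\|_{L^2(\T\times\cD)}\le\cP,\qquad\sup_\lambda\|\partial^ix\|_{C^{1,\alpha}}\le\cP\quad(i\le k-4).
\]
We apply Lemma \ref{lem:interp} to $\partial^{k-4}x$ and $\partial^{k-4}M$. Since $\omega=M/2y-\Omega$, we obtain
\begin{equation}\label{gain}
\|\partial^i\omega\|_{C^\alpha(\T\times\cD)}+\|\partial^iz\|_{C^\alpha(\T\times\cD)}\le\cP\qquad(i\le k-3).
\end{equation}

{\bf Step 3} (Energy estimates.) For $i\le k$, the function $V=\partial^iM$ solves
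\[
V_t+\cA V_\lambda-\eps V_{\lambda\lambda}=-R_{i+1}.
\]
Using the symmetry of $\cS$ and $\cS\cA$, we find
\begin{multline*}
\frac d{dt}\int_\T[\cS V,V]\,d\lambda=\int_\T\Big(\big[(\cS_t+(\cS\cA)_\lambda)V,V\big]-2[\cS R_{i+1},V]\Big)d\lambda\\
-2\eps\int_\T\big([\cS V_\lambda,V_\lambda]+[\cS_\lambda V_\lambda,V]\big)d\lambda .
\end{multline*}
The operators $\cS_t$, $\cS_\lambda$ and $(\cS\cA)_\lambda$ are bounded by $\cP$. In the last integral, the first term absorbs the factor $V_\lambda$ in the second, by \eqref{coer}. Together with \eqref{rem}, this controls the first sum in $\|M\|_k$.

For $i\le k-1$, we write instead
\[
V_t+\omega V_\lambda-\eps V_{\lambda\lambda}=-\cK\,\partial^{i+1}M-R_{i+1}.
\]
The right hand side is bounded by $\cP$ in $L^2(\T;\cH)$, because $\|\cK V'\|_\cH\le C\|V'\|_\nu$. The usual $L^2$ estimate controls the second sum.

{\bf Step 4} (H\"older estimates.) By \eqref{dPhi}, $\nabla\Phi=\omega\nabla M-z\nabla Z$. So, for $i\le k-4$, the function $Y=\partial^i\nabla M$ solves
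\[
Y_t+\omega Y_\lambda-\eps Y_{\lambda\lambda}=f:=\partial^{i+1}z\,\nabla Z-\sum_{j=1}^{i+1}\binom{i+1}j\partial^j\omega\;\partial^{i+1-j}\nabla M .
\]
By \eqref{gain}, $\|f\|_{C^\alpha(\T\times\cD)}\le\cP$. The maximum principle bounds $\|Y\|_\infty$.

Now fix $q\ne q'$. The difference $\Xi(t,\lambda,h)=Y(t,\lambda+h,q')-Y(t,\lambda,q)$ solves
\[
\Xi_t+\omega(\lambda,q)\Xi_\lambda+\big(\omega(\lambda+h,q')-\omega(\lambda,q)\big)\Xi_h-\eps\Xi_{\lambda\lambda}=f(\lambda+h,q')-f(\lambda,q).
\]
The function $K(t)(h^2+|q-q'|^2)^{\alpha/2}$ is a supersolution if $K'=\operatorname{Lip}(\omega)K+\|f\|_{C^\alpha}$. Comparing each component of $\pm\Xi$ with it controls the third sum in $\|M\|_k$.

{\bf Step 5} (Passage to the limit.) Steps 3 and 4 give
\[
\|M(t)\|_k\le C\exp\Big(\int_0^t\cP_0\Big)\Big(\|M^0\|_k+\int_0^t\cP\Big),
\]
where $\cP_0$ depends only on $\|M\|_9$. Take $k=9$ and recall the bound on $M_t$. A continuity argument gives $T>0$, independent of $\eps$, such that $\|M\|_9$ stays bounded and $\sup_\lambda\|M-M^0\|_\X\le\rho/2$ on $[0,T]$. The same argument applies to all data near $M^0$.

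For $k\ge10$, we have $\lfloor(k+1)/2\rfloor\le k-5$. So every product in Steps 2--4 has at most one factor that is not controlled by $\|M\|_{k-1}$, and we may take $\cP=C(\|M\|_{k-1})(1+\|M\|_k)$. By induction, $\|M\|_k$ is bounded on the same interval.

By \eqref{visc}, the derivatives of $M$ and $x$ of order at most two in $(t,\lambda)$ are bounded in $C^{1,\alpha}(\cD)$. Along a sequence $\eps\to0$, both converge in $C^1([0,T]\times\T;C^1(\cD))$, and the bounds pass to the limit. The limit solves \eqref{MA} and lies in the closed balls of Theorem \ref{thm:MA}. Hence $x=x[M]$, and $M$ solves \eqref{law}. Proposition \ref{prop:der} gives the solution of \eqref{craig}--\eqref{bc}.

{\bf Step 6} (Uniqueness and dependence on the data.) Let $M^1,M^2$ be two $C^1$ solutions with values in the region \eqref{coer}. Their difference $V=M^1-M^2$ satisfies
\[
V_t+\cA[M^1]V_\lambda=-\int_0^1\Phi''[M^2+\tau V](V,M^2_\lambda)\,d\tau .
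\]
By \eqref{tame}, the right hand side is $O(\|V\|_\nu)$. The identity of Step 3 gives the Lipschitz estimate.

If the data agree, then $V=0$ $|\nu|$-almost everywhere, so $\cK V=0$ for every section. It follows that $V_t+(\bar\omega V)_\lambda=0$, where $\bar\omega=\int_0^1\omega[M^2+\tau V]\,d\tau$ is of class $C^1$. Thus $V=0$ everywhere. By continuity, any $C^1$ solution with data $M^0$ coincides on $[0,T]$ with the one we constructed.
\end{proof}

By Theorem \ref{thm:MA}, this result applies to every $M^0$ in a neighborhood, in $\Y^k$, of the vortices of Theorem \ref{thm:examples}(i) and (ii).

\subsection{Loss of regularity near unstable vortices}

\begin{thm}\label{thm:ill}
Let $(\bar M,Z,\bar x)$ be an admissible section whose operator $\cA$ has a non-real eigenvalue on $\cH$, and let $k\ge9$.
\begin{enumerate}
\item[(i)] There are data arbitrarily close to $\bar M$ in $\Y^k$ for which \eqref{law} has no solution bounded in $\Y^k$, on any interval $[0,T]$.
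\item[(ii)] There are times $t_n\to0$ and solutions $M^n$ on $[0,t_n]$, analytic in $\lambda$ and with admissible sections, such that
\[
\|M^n(0)-\bar M\|_{C^k(\T;\X)}\to0\qquad\text{and}\qquad\big\|\partial_\lambda\varphi^n|_x(t_n)\big\|_{L^2}\to\infty .
\]
\end{enumerate}
\end{thm}

\begin{proof}
{\bf Step 1} (An eigenvector in $\X$.) Let $\cA V=cV$, with $0\ne V\in\cH$ and $c\notin\mathbb R$. Then $\cK V=(c-\omega)V\ne0$, so $\|V\|_\nu\neq0$. By symmetry, $[(\cA-c)V',V]=0$ for all $V'\in\X$. As $\X$ is dense in $\cH$, the operator $\cA-c$ cannot map $\X$ onto $\X$. So $\cA$ has non-real spectrum on $\X$.

This spectrum is invariant under conjugation, and it consists of eigenvalues because $\cK$ is compact on $\X$. From now on, $c$ is an eigenvalue on $\X$ with the largest imaginary part $\gamma_0>0$, and $V\in\X$ is an eigenvector. As above, $\cK V\ne0$ and $\|V\|_\nu\ne0$.

{\bf Step 2} (Proof of (i).) For $M$ near $\bar M$, let $\Pi[M]$ be the Riesz projection of $\cA[M]$ on $L^2(|\nu|)$ for a small circle around $c$. It has finite rank and is smooth in $M$. The operator $\Lambda[M]=\Pi[\bar M]\Pi[M]$ satisfies $\Lambda\cA=B\Lambda$, where $B[M]$ is a smooth matrix on the range of $\Pi[\bar M]$. Moreover, $B[\bar M]-c$ is nilpotent. We choose an inner product on this range such that $\operatorname{Im}\langle B[\bar M]Y,Y\rangle\ge\gamma_0|Y|^2/2$.

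For small $\delta>0$, consider the data
\[
M^0=\bar M+\delta\operatorname{Re}(Vf),\qquad f(\lambda)=\sum_{n\ge1}n^{-1}2^{-kn}e^{i2^n\lambda}\in H^k(\T).
\]
Suppose that there is a solution bounded in $\Y^k$. We shorten $T$ so that it stays close to $\bar M$ in $\X$. The expansion leading to \eqref{rem} extends to $\Y^k$ by mollification in $\lambda$. It shows that $\partial_t\partial^kM+\partial(\cA\partial^kM)$ is bounded in $L^2(\T;L^2(|\nu|))$. Since $\Lambda$ is Lipschitz in $(t,\lambda)$, the function $Y=\Lambda\partial^kM$ and $Y_t+\partial(BY)$ are bounded in $L^2(\T)$.

Let $\Theta_n$ be the Fourier multiplier with symbol $\chi(2^{-n}\,\cdot)$, where $\chi\in C_c^\infty(1/2,2)$ and $\chi(1)=1$. The commutator of $\Theta_n$ with a Lipschitz function has norm $O(2^{-n})$ on $L^2$, and it is bounded from $L^2$ to $H^1$ uniformly in $n$. Hence $Y_n=\Theta_nY$ satisfies $\partial_tY_n+B\,\partial Y_n=O(1)$ in $L^2$.

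The frequencies of $Y_n$ lie in $[2^{n-1},2^{n+1}]$, and $B$ is close to $B[\bar M]$. Therefore
\[
\frac d{dt}\|Y_n\|_{L^2}\ge\frac{\gamma_0}82^n\|Y_n\|_{L^2}-C .
\]
As $Y_n(T)$ is bounded, we conclude that $\|Y_n(0)\|_{L^2}\le C2^{-n}$. On the other hand,
\[
Y_n(0)=\frac{\delta\,i^k}{2n}\,e^{i2^n\lambda}\,\Lambda[M^0]V+O(2^{-n}),
\]
and $\Lambda[M^0]V$ is close to $\Lambda[\bar M]V=V\ne0$. This is a contradiction for large $n$.

{\bf Step 3} (Proof of (ii).) Write $\cA,\cK$ for the operators at $\bar M$, and fix $\gamma_0<\gamma'<\gamma$ with
\[
2(\gamma-\gamma_0)(k+1)<\gamma_0/2 .
\]
By the spectral radius formula, $\|e^{-i\tau\cA}\|_{\cL(\X)}\le Ce^{\gamma'|\tau|}$ for real $\tau$. With $M=\bar M+U$, equation \eqref{law} reads $U_t+\cA U_\lambda=-\partial\mathcal R(U)$. Here $\mathcal R$ is holomorphic and vanishes to second order at $0$.

For $T>0$, let $\hat U_j$ denote the Fourier coefficients in $\lambda$, and set
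\[
|U|_*=\sum_{j\in\mathbb Z}\ \sup_{0\le t\le T}e^{(1+\gamma(T-t))|j|}\|\hat U_j(t)\|_\X .
\]
The weight is submultiplicative. So the Taylor series of $\mathcal R$ gives, for small norms,
\[
|\mathcal R(U)-\mathcal R(U')|_*\le C(|U|_*+|U'|_*)\,|U-U'|_* .
\]
The Duhamel operator is bounded for $|\cdot|_*$, uniformly in $T$, because
\[
\int_0^t|j|\,e^{-(\gamma-\gamma')|j|(t-\tau)}\,d\tau\le\frac1{\gamma-\gamma'} .
\]

Put $\eps=\delta e^{-(2\gamma-\gamma_0)T}$ and $U^1=\eps\operatorname{Re}(Ve^{i(\lambda-ct)})$, so that $|U^1|_*\le C\eps e^{\gamma T}\le C\delta$. For $\delta$ small and independent of $T$, the contraction principle gives a real solution $U$ on $[0,T]$ with $U(0)=U^1(0)$ and
\[
|U-U^1|_*\le C\eps^2e^{2\gamma T}=C\delta\,\eps e^{\gamma_0T}.
\]
By \eqref{pi} and \eqref{first},
\[
\partial_\lambda\varphi|_x=\cK[\bar M+U]U_\lambda=\cK U^1_\lambda+O(\delta\,\eps e^{\gamma_0T})\qquad\text{in }L^2 .
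\]
Since $\cK V\neq0$, we may fix $\delta$ so that, for some $\kappa>0$ independent of $T$,
\[
\big\|\partial_\lambda\varphi|_x(T)\big\|_{L^2}\ge\kappa\,\eps e^{\gamma_0T}=\kappa\delta e^{-2(\gamma-\gamma_0)T}.
\]

Equation \eqref{law} is invariant under $(t,\lambda)\mapsto(nt,n\lambda)$. We take
\[
T=(k+1)\gamma_0^{-1}\log n,\qquad t_n=T/n,\qquad M^n(t,\lambda)=\bar M+U(nt,n\lambda).
\]
Then $\|M^n(0)-\bar M\|_{C^k(\T;\X)}\le Cn^k\eps\le C/n$, while $\|\partial_\lambda\varphi^n|_x(t_n)\|_{L^2}\ge\kappa\delta\,n^{1/2}$. The sections are admissible because $\|U\|_\X\le C\delta$ throughout.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Arnold} V. I. Arnold, {\em Conditions for nonlinear stability of stationary plane curvilinear flows of an ideal fluid}, Dokl. Akad. Nauk SSSR, 162 (1965), pp. 975--978.
\bibitem{Azzam} A. Azzam, {\em On Dirichlet's problem for elliptic equations in sectionally smooth $n$-dimensional domains}, SIAM J. Math. Anal., 11 (1980), pp. 248--253.
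\bibitem{BCE} R. Bianchini, M. Coti Zelati and L. Ertzbischoff, {\em Ill-posedness of the hydrostatic Euler--Boussinesq equations and failure of hydrostatic limit}, arXiv:2403.17857.
\bibitem{Brenier} Y. Brenier, {\em Homogeneous hydrostatic flows with convex velocity profiles}, Nonlinearity, 12 (1999), pp. 495--512.
\bibitem{Craig} G. C. Craig, {\em A three-dimensional generalization of Eliassen's balanced vortex equations derived from Hamilton's principle}, Quart. J. Roy. Meteor. Soc., 117 (1991), pp. 435--448.
\bibitem{CS} M. Cullen and M. Sedjro, {\em On a model of forced axisymmetric flows}, arXiv:1311.3521.
\bibitem{Eliassen} A. Eliassen, {\em Slow thermally or frictionally controlled meridional circulation in a circular vortex}, Astrophys. Norv., 5 (1951), pp. 19--60.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\em Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
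\bibitem{Grenier} E. Grenier, {\em On the derivation of homogeneous hydrostatic equations}, M2AN Math. Model. Numer. Anal., 33 (1999), pp. 965--970.
\bibitem{HKN} D. Han-Kwan and T. T. Nguyen, {\em Ill-posedness of the hydrostatic Euler and singular Vlasov equations}, Arch. Ration. Mech. Anal., 221 (2016), pp. 1317--1344.
\bibitem{Langer} H. Langer, {\em Spectral functions of definitizable operators in Krein spaces}, in Functional Analysis, Lecture Notes in Math. 948, Springer, 1982, pp. 1--46.
\bibitem{MW} N. Masmoudi and T. K. Wong, {\em On the $H^s$ theory of hydrostatic Euler equations}, Arch. Ration. Mech. Anal., 204 (2012), pp. 231--271.
\bibitem{Metivier} G. M\'etivier, {\em Remarks on the well-posedness of the nonlinear Cauchy problem}, Contemp. Math., 368 (2005), pp. 337--356.
\bibitem{Nishida} T. Nishida, {\em A note on a theorem of Nirenberg}, J. Differential Geom., 12 (1977), pp. 629--633.
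\bibitem{Renardy} M. Renardy, {\em Ill-posedness of the hydrostatic Euler and Navier--Stokes equations}, Arch. Ration. Mech. Anal., 194 (2009), pp. 877--886.
\bibitem{Sedjro} M. Sedjro, {\em On the almost axisymmetric flows with forcing terms}, Ph.D. thesis, Georgia Institute of Technology, 2012.
\bibitem{Sedjro19} M. Sedjro, {\em On a model of axisymmetric flows in a free boundary domain}, arXiv:1903.08528.
\bibitem{Shutts} G. J. Shutts, M. Booth and J. Norbury, {\em A geometric model of balanced, axisymmetric flows with embedded penetrative convection}, J. Atmos. Sci., 45 (1988), pp. 2609--2621.
\bibitem{Volkov} E. A. Volkov, {\em Differential properties of solutions of boundary value problems for the Laplace and Poisson equations on a rectangle}, Trudy Mat. Inst. Steklov., 77 (1965), pp. 89--112.
\bibitem{Zakharov} V. E. Zakharov, {\em Benney equations and quasiclassical approximation in the method of the inverse problem}, Funct. Anal. Appl., 14 (1980), pp. 89--98.
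\end{thebibliography}

\end{document}
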